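\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ty}{\widetilde y}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Majority Dynamics on Random Geometric Graphs:\\ Positive Curvature Forces Unanimity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
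In majority dynamics, all vertices of a graph repeatedly adopt the opinion held by most of their neighbors. We study this process, started from uniformly random opinions, on a fixed random geometric graph. The vertices are $N$ points drawn from a density $e^{-V}$ on a closed manifold of dimension $k\ge2$, and points within distance $r$ are joined with probability $p$.

We show that curvature governs the outcome. Suppose that $\Ric+2\nabla^2V>0$, as on a round sphere with uniform points. First, if $r$ is small and fixed and $N^\delta\le Np\le N^{1-\delta}$, then with high probability unanimity occurs within any diverging number of updates. This extends to geometric graphs the unanimity at polynomial degrees that Goel and Sah proved for Erd\H{o}s--R\'enyi graphs. Second, if $p=1$, the radius may shrink polynomially in $N$, and unanimity occurs within $O(r^{-2}\log N)$ updates. Conversely, on a flat torus or across a bottleneck, both opinions survive forever with probability bounded away from zero. The main tool is that, under positive curvature, taking medians over balls strictly contracts Lipschitz constants.
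\end{abstract}

\noindent\textbf{Keywords:} Majority Dynamics; Random Geometric Graphs; Ricci Curvature.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Majority dynamics} is a basic model of opinion exchange on a network \cite{MT}. Let $G$ be a graph on $[N]$, and let $y_t\in\{\pm1\}^N$ be the opinions at time $t$, where $+1$ is \emph{blue} and $-1$ is \emph{red}. All vertices update simultaneously according to
\begin{equation}\label{eq:rule}
h_t(v):=\sum_{w\sim v}y_t(w)+\tfrac12y_t(v),\qquad y_{t+1}(v):=\operatorname{sign}h_t(v).
\end{equation}
We call $h_t(v)$ the \emph{vote} at $v$. Its last term only resolves ties in favor of the current opinion. \emph{Unanimity} occurs at time $T$ if $y_T$ is constant. The rule is monotone: two ordered configurations remain ordered.

The main question is which networks turn uniformly random opinions into unanimity. Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT} conjectured that the Erd\H{o}s--R\'enyi graph reaches near-unanimity whenever its average degree diverges. Unanimity was proved for degrees above roughly $N^{1/2}$ in \cite{FKM}, $N^{2/5}$ in \cite{CKLT}, and $N^{1/3}$ in \cite{Jaffe,KT}. Goel and Sah \cite{GS} recently reached all degrees above $N^\delta$. These proofs follow the global lead of one opinion, which every vertex samples without bias.

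In a spatial network, a vertex sees only a local lead, and the opinions split into domains. Dumitriu, Ju and Wang \cite{DJW}, who analyzed resampled block models, asked which features of a geometric graph decide whether unanimity is reached or minority regions survive. Simulations and mean-field calculations for related dynamics show domain boundaries moving by curvature \cite{ZLKS} or coming to rest \cite{BL}. On dense point clouds, thresholding schemes of the kind introduced in \cite{MBO} converge to mean curvature flow over bounded time intervals \cite{LL,LU}. Those limit theorems start from regular macroscopic data. We know of no earlier result that gives the final state of a geometric graph with local edges after an unbiased random start. We treat the following model.

\begin{definition}[Random geometric graph]
Let $M$ be a closed connected Riemannian manifold of dimension $k\ge2$, and let $\mu=e^{-V}\mathrm{vol}$ be a probability measure with $V$ smooth. Draw $X_1,\dots,X_N$ independently from $\mu$. Join each pair $u\ne v$ with $\dist(X_u,X_v)\le r$ independently with probability $p$.
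\end{definition}

The graph is sampled once and is never resampled. The initial configuration $y_0$ is uniform on $\{\pm1\}^N$ and independent of the graph.

\begin{assumption}[Positive curvature]\label{ass:curv}
The form $\Ric+2\nabla^2V$ is positive definite at every point of $M$.
\end{assumption}

\begin{assumption}[Polynomial degree]\label{ass:deg}
For some fixed $\delta\in(0,1/2]$, we have $N^\delta\le Np\le N^{1-\delta}$.
\end{assumption}

\subsection{Main Results}

Throughout, $r_0=r_0(M,V)>0$ is a sufficiently small constant. The first result covers sparse graphs with a fixed interaction radius.

\begin{theorem}[Unanimity at polynomial degrees]\label{thm:sparse}
Under Assumptions~\ref{ass:curv} and~\ref{ass:deg}, fix $0<r\le r_0$. Then, for every sequence $T_N\to\infty$,
\[
\Pp(\text{unanimity at time }T_N)\to1 .
\]
\end{theorem}

For the classical random geometric graph, the radius may tend to zero polynomially. The number of domains formed by the first update is then itself expected to be a power of $N$.

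\begin{theorem}[Unanimity with a shrinking radius]\label{thm:hard}
Under Assumption~\ref{ass:curv}, let $p=1$ and
\[
N^{-1/(k(k+3))}\log N\le r\le r_0 .
\]
There is $C=C(M,V)$ such that unanimity occurs within $Cr^{-2}\log N$ updates with probability $1-O(1/\log N)$.
\end{theorem}

The curvature assumption cannot be removed from either theorem. Let $B(z)$ be the closed ball of radius $r$ around $z$, and let $\mu_z$ be $\mu$ conditioned on $B(z)$. A nonempty compact set $S\subset M$ is a \emph{stronghold} if $\mu(\partial S)=0$ and $\mu_z(S)>1/2$ for all $z\in S$.

\begin{theorem}[Permanent polarization]\label{thm:polar}
In each of the following cases, there is $c>0$ such that, for all large $N$, with probability at least $c$ each opinion is held by at least $cN$ vertices at all sufficiently late times.
\begin{enumerate}
\item \textup{(Zero curvature.)} $M=\mathbb R^k/\mathbb Z^k$, $\mu$ is uniform, $p=1$, and $r<1/8$ is fixed.
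\item \textup{(Bottleneck.)} Assumption~\ref{ass:deg} holds, $r\le r_0$ is fixed, and $M$ contains two strongholds at distance greater than $6r/\delta$.
\end{enumerate}
\end{theorem}

For example, case (ii) holds for small $r$ on the torus with density proportional to $e^{\cos 4\pi z_1}$. The strongholds are the slabs $|z_1|\le1/8$ and $|z_1-1/2|\le1/8$.

\begin{remark}[Method and earlier ideas]
We compare $y$ with a second process that has a few extra blue vertices, a device used in \cite{CKLT}. We show that the blue set of the first process and the red set of the second become separated in $M$, and that their distance then grows geometrically until one set is empty. This is a discrete analogue of the avoidance principle for mean curvature flow under a Ricci lower bound \cite{Ilm,HW}.

The parallel transport of balls in our proof comes from Ollivier \cite{Oll}. It contracts distances on average, which controls local means, also on point clouds \cite{GW}. Medians need an almost pointwise contraction, and obtaining one is the main geometric step here.

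In the sparse case we group vertices by opinion history, as in \cite{GS}. An exact resampling argument takes the place of the graph enumeration used there.
\end{remark}

\begin{remark}[Scope]
These results do not settle the conjecture of \cite{BCOTT}, and they do not reach the logarithmic degrees considered in \cite{DJW}. We do not expect the exponent in Theorem~\ref{thm:hard} to be optimal.
\end{remark}

\subsection{Notation}
We write $A^\omega$ for the closed $\omega$-neighborhood of $A\subset M$, and $\deg(v,D)$ for the number of neighbors of $v$ in $D$. A vertex $v$ lies in $A$ if $X_v\in A$. The constants $c,C>0$ do not depend on $N$ and may change between occurrences. They are also independent of $r$, except where $r$ is declared fixed. We use that $\mu(B(z))\asymp r^k$, and that a shell of width $\omega\le r$ around $\partial B(z)$ has measure $O(\omega r^{k-1})$.

Put $\ell:=N^{-1/k}\log N$. By Lemma~\ref{lem:transport}, with probability $1-O(N^{-2})$ every Borel set $A$ satisfies
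\begin{equation}\label{eq:count}
N\mu\{z:\{z\}^\ell\subset A\}\le\#\{v:X_v\in A\}\le N\mu(A^\ell).
\end{equation}
Except in the proof of Theorem~\ref{thm:polar}(i), we condition on positions satisfying \eqref{eq:count}.

\subsection{Organization}
Section~\ref{sec:onestep} describes how the separation changes in one update, and Section~\ref{sec:hard} deduces Theorem~\ref{thm:hard}. Section~\ref{sec:amp} states the estimates for the first updates on a sparse graph. Theorems~\ref{thm:sparse} and~\ref{thm:polar} are proved in Sections~\ref{sec:sparse} and~\ref{sec:polar}. The appendices contain the proofs of the lemmas and the results quoted from the literature.

\section{One-Step Evolution of the Separation}\label{sec:onestep}

The proofs for this section are in Appendix~\ref{app:onestep}.

\subsection{Contraction of Medians}

\begin{lemma}[Mass of a layer]\label{lem:layer}
There is $c_0>0$ with the following property. Let $r\le r_0$, let $g$ be $1$-Lipschitz, and let $a<b$. If $\mu_z(g\le a)\ge1/4$ and $\mu_z(g\ge b)\ge1/4$, then
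\[
\mu_z(a<g<b)\ge c_0(b-a)/r .
\]
\end{lemma}

In particular, $g$ has a unique median $\med_z(g)$ under $\mu_z$. The next statement is the only place where curvature enters.

\begin{proposition}[Median contraction]\label{prop:median}
Under Assumption~\ref{ass:curv}, there is $c_*>0$ such that, for every $r\le r_0$ and every $1$-Lipschitz $g$, the function $z\mapsto\med_z(g)$ is $(1-c_*r^2)$-Lipschitz.
\end{proposition}

\subsection{Growth of the Separation}

\begin{definition}
The graph is \emph{$\omega$-equidistributed} if every vertex $v$ has positive degree and, for every Borel set $A$, the fraction of its neighbors lying in $A$ is at most $\mu_{X_v}(A^\omega)+\omega/r$.

A pair of configurations $(y,\ty)$ is \emph{$\eta$-separated off $E\subset[N]$} if $\dist(X_v,X_w)\ge\eta$ whenever $v,w\notin E$, $y(v)=+1$ and $\ty(w)=-1$.
\end{definition}

\begin{lemma}[Equidistribution]\label{lem:equi}
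If $p=1$ and $\ell=o(r)$, the graph is $C\ell$-equidistributed for large $N$. If $r$ and $\omega$ are fixed and Assumption~\ref{ass:deg} holds, it is $\omega$-equidistributed with high probability.
\end{lemma}

\begin{lemma}[One-step growth]\label{lem:step}
Under Assumption~\ref{ass:curv}, there is $c_1>0$ with the following property. Let $r\le r_0$, and let the graph be $\omega$-equidistributed with $\omega\le\min\{r/8,\,c_1r^2\eta\}$. If $(y_t,\ty_t)$ is $\eta$-separated off $E$, then $(y_{t+1},\ty_{t+1})$ is $(1+c_*r^2/2)\eta$-separated off
\[
E':=\{v:\deg(v,E)>(\omega/r)\deg(v)\}.
\]
\end{lemma}

\subsection{Seeding}

Let $\xi_1,\dots,\xi_m$ be independent uniform vertices, called \emph{seeds}. Unless stated otherwise, $\ty_0$ is obtained from $y_0$ by coloring the seeds blue, and $\ty_t$, $\widetilde h_t$ are its opinions and votes on the same graph.

\begin{lemma}[Cost of seeding]\label{lem:seed}
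Assign to each vertex a target color, or no color, depending only on the positions. Give each seed its target color, if it has one. The density of the resulting configuration with respect to the uniform law has second moment at most $e^{m^2/N}$. Consequently, for blue seeds and $m\le\sqrt N$,
\begin{equation}\label{eq:reduce}
\Pp(y_T\text{ is not constant})\le\frac m{\sqrt N}+\Pp(y_T\text{ has a blue vertex and }\ty_T\text{ has a red vertex}).
\end{equation}
\end{lemma}

The last event in \eqref{eq:reduce} is impossible once the separation exceeds the diameter of $M$ and $E=\emptyset$. It therefore suffices to create a small initial separation and iterate Lemma~\ref{lem:step}.

\section{Unanimity with a Shrinking Radius}\label{sec:hard}

For $p=1$, the first update already creates the separation.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $m=\lfloor\sqrt N/\log N\rfloor$ seeds. They are distinct except with probability $O(1/\log^2N)$. Since $mr^k\ge N^{1/4}$, the Chernoff bound shows that, with probability $1-O(1/\log N)$, every vertex has at least $cmr^k$ neighbors that are seeds and are red in $y_0$. Then
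\begin{equation}\label{eq:shift}
\widetilde h_0(w)\ge h_0(w)+2cmr^k\qquad\text{for all }w .
\end{equation}

Put $\eta:=c'r^{k+1}/\log^3N$, where $c'$ is a small constant. The hypothesis on $r$ gives $r^{k+3}\ge N^{-1/k}\log^5N$, so $\ell=o(r^2\eta)$.

If $\dist(X_v,X_w)\le\eta$, then by \eqref{eq:count} the difference $h_0(v)-h_0(w)$ involves at most $CNr^{k-1}\eta$ independent signs, each with coefficient at most $1$ in absolute value. By Hoeffding's inequality, with probability $1-O(1/N)$ all such pairs satisfy
\[
|h_0(v)-h_0(w)|\le C\sqrt{Nr^{k-1}\eta\log N}\le cmr^k,
\]
provided that $c'$ is small. Together with \eqref{eq:shift}, this shows that $h_0(v)>0$ implies $\widetilde h_0(w)>0$. Hence $(y_1,\ty_1)$ is $\eta$-separated off $\emptyset$.

By Lemma~\ref{lem:equi}, Lemma~\ref{lem:step} applies at every later update, with $\omega=C\ell$ and $E=E'=\emptyset$. After $Cr^{-2}\log N$ updates the separation exceeds the diameter of $M$. The theorem follows from \eqref{eq:reduce}.
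\end{proof}

\section{Amplification on Sparse Graphs}\label{sec:amp}

In this section $r\le r_0$ is fixed and Assumption~\ref{ass:deg} holds. Curvature is not used. The proofs are in Appendix~\ref{app:amp}.

Put $d:=Np$ and $a_t:=d^{t/2}/\sqrt N$. We will show that $a_t$ is the scale of the local lead at time $t$. It is enough to prove Theorems~\ref{thm:sparse} and~\ref{thm:polar}(ii) along some subsequence of any given subsequence. We may thus assume that there is an integer $1\le s<1/\delta$ with
\begin{equation}\label{eq:s}
a_s\to0,\qquad\liminf a_{s+1}>0 .
\end{equation}
Define the mean vote, its norm, and its scale at time $s$ by
\[
f_t(z):=p\sum_{w:\,X_w\in B(z)}y_t(w),\qquad\|f_t\|^2:=\frac1N\sum_vf_t(X_v)^2,\qquad\alpha:=da_s\ge c\sqrt d .
\]
Fix a finite partition of $M$ into \emph{cells} of positive measure, null boundary and diameter at most $r/2$. Put $q:=2k+2$, and call an event \emph{very likely} if it fails with probability $O(N^{-3q})$.

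\subsection{Properties of the Graph}

We realize $G$ by keeping each edge of $G^+$ with probability $1/2$, where $G^+$ is the same model with $2p$ in place of $p$.

\begin{lemma}\label{lem:graph}
There is a constant $j_0$ such that the following statements are very likely.
\begin{enumerate}
\item In both $G$ and $G^+$, all degrees are $\Theta(d)$, and the adjacency matrix differs from its mean by at most $C\sqrt d$ in operator norm.
\item If $p|D|\le N^{-\delta/3}$, then $\sum_{u\in D}\deg(u,D')\le j_0(|D|+|D'|)$ for every set $D'$.
\item If $P$ is a set of at least $Nd^{-2/3}$ vertices in one cell, then all but $Nd^{-2/3}$ vertices of that cell have at least $p|P|/8$ neighbors in $P$.
\end{enumerate}
\end{lemma}

Part (i) has two consequences that we use repeatedly. Every configuration satisfies
\begin{equation}\label{eq:noise}
\sum_v\big(h_t(v)-f_t(X_v)\big)^2\le CdN .
\end{equation}
Moreover, for each fixed $\beta>0$ and every set $E$ with $|E|\le\beta N/2$,
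\begin{equation}\label{eq:shrink}
\#\{v:\deg(v,E)\ge\beta d\}\le C_\beta|E|/d .
\end{equation}

\subsection{Distribution of the Votes}

A vertex $v$ is \emph{firm at time $t$} if $|h_j(v)|\ge\sqrt d$ for all $j<t$. Given constants $\gamma_t>0$, the process is \emph{rich at time $t$} if, for each $\sigma\in\{\pm1\}^{t+1}$, every cell contains at least $\gamma_tN$ firm vertices with history $(y_0(v),\dots,y_t(v))=\sigma$. It is \emph{balanced before $t$} if $\|f_j\|\le2\sqrt d$ for all $j<t$.

The first lemma shows that the votes cannot avoid a nearby interval.

\begin{lemma}[Windows]\label{lem:window}
Fix $t\le s$ and $\gamma_t,\beta,K>0$. There is $c>0$ with the following property. Let $I$ be a deterministic open interval with integer endpoints and length $2b$, where $b$ is an integer and $1\le b\le K\sqrt d$. Let $U$ be a set of vertices such that the event $v\in U$ is determined by $y_0,\dots,y_t$ and $h_0(v),\dots,h_{t-1}(v)$.

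Then the following is very likely. If the process is rich at time $t$, and at least $\beta N$ vertices of $U$ have $h_t$ within $K\sqrt d$ of $I$, then at least $cNb/\sqrt d$ vertices of $U$ have $h_t\in I$.
\end{lemma}

\begin{lemma}[Richness]\label{lem:rich}
There are $\gamma_0,\dots,\gamma_s,c>0$ such that the following is very likely. For each $t\le s$, if the process is balanced before $t$, then it is rich at time $t$. If it is balanced before $s$, then for each $t<s$ every cell contains at least $cN/\sqrt d$ vertices with $h_t\in(-2,0)$.
\end{lemma}

We fix these constants $\gamma_t$ from now on. The matching upper bound holds in every neighborhood.

\begin{lemma}[Near ties]\label{lem:ties}
Fix $t\le s$, a deterministic set $S\subset[N]$, and $1\le L\le\log^3N$. It is very likely that, if the process is balanced before $t$, every vertex has at most $C(L\sqrt d\,|S|/N+\log^2N)$ neighbors $v\in S$ with $|h_t(v)|\le L$.
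\end{lemma}

\subsection{Response to the Initial Opinions}

Let $D^u_t$ be the set of vertices whose opinion at time $t$ changes when $y_0(u)$ is reversed.

\begin{lemma}[One flip]\label{lem:flip}
For a deterministic set $S\subset[N]$, the following statements are very likely.
\begin{enumerate}
\item If $1\le t\le s$ and the process is balanced before $t$, then $|D^u_t\cap S|\le Cd^{t/2}(|S|/N+d^{-1/3})$ for all $u$.
\item If the process is balanced before $s$, then every cell $Q$ contains at least $cN$ initially red vertices $u$ such that at least $cd^{s/2}$ vertices of $D_s^u$ lie in $Q$.
\end{enumerate}
\end{lemma}

Part (i) bounds the fluctuations of the local lead. Let $\chi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$, and be linear in between. Put $\chi_t:=\prod_{j<t}\chi(\|f_j\|/\sqrt d)$.

\begin{lemma}[Size of the local lead]\label{lem:moment}
For $t\le s$ and every deterministic $S\subset[N]$,
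\[
\Big\|\chi_t\sum_{v\in S}y_t(v)\Big\|_{L^q}\le CNa_t\big(\sqrt{|S|/N}+d^{-1/3}\big).
\]
Moreover, $\chi_s=1$ with high probability.
\end{lemma}

Part (ii) shows that order $\sqrt N$ seeds move the votes by an amount comparable to these fluctuations.

\begin{lemma}[Effect of the seeds]\label{lem:effect}
There is $c_2>0$ such that, for each fixed $\lambda>0$ and $m=\lfloor\lambda\sqrt N\rfloor$, with high probability all but $o(N)$ vertices satisfy
\[
\widetilde h_s(v)\ge h_s(v)+2\lfloor c_2\lambda\alpha\rfloor .
\]
\end{lemma}

\section{Unanimity at Polynomial Degrees}\label{sec:sparse}

We keep the setting of Section~\ref{sec:amp}. The next lemma converts the shift in the votes into a distance in $M$.

\begin{lemma}[Creation of separation]\label{lem:create}
Fix $\varepsilon\in(0,1)$ and take $m=\lfloor\varepsilon\sqrt N\rfloor$ seeds. There is $\eta>0$ such that, with probability at least $1-\varepsilon-o(1)$, the pair $(y_{s+2},\ty_{s+2})$ is $\eta$-separated off a set of size $o(N)$.
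\end{lemma}

The proof is in Appendix~\ref{app:create}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Fix $\varepsilon$, and let $\eta$ and the exceptional set $E_{s+2}$ be given by Lemma~\ref{lem:create}. Choose the constant $\omega=\min\{r/8,c_1r^2\eta\}$. By Lemma~\ref{lem:equi}, the graph is $\omega$-equidistributed with high probability.

Apply Lemma~\ref{lem:step} repeatedly, with $E_{t+1}:=E_t'$. Each update multiplies the separation by $1+c_*r^2/2$. By \eqref{eq:shrink}, it also gives $|E_{t+1}|\le C|E_t|/d$, so the exceptional set is empty after $\lfloor1/\delta\rfloor+1$ updates. Hence there is a time $T$, independent of $N$, at which the separation exceeds the diameter of $M$ and $E_T=\emptyset$. By \eqref{eq:reduce},
\[
\Pp(y_T\text{ is not constant})\le2\varepsilon+o(1).
\]
Constant configurations are fixed points, $T_N\ge T$ for large $N$, and $\varepsilon$ is arbitrary.
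\end{proof}

\section{Permanent Polarization}\label{sec:polar}

Both parts use the same change of measure. If $\widetilde\Pp$ has density $L$ with respect to $\Pp$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Pp(\mathcal E)\ge\widetilde\Pp(\mathcal E)^2/\E L^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
For part (i), let $S_+=\{|z_1|\le1/8\}$ and $S_-=\{|z_1-1/2|\le1/8\}$, and put $\theta=K/\sqrt N$. Under $\widetilde\Pp$, the points have density $1+\theta$ on $S_+\cup S_-$ and $1-\theta$ elsewhere. A point is blue with probability $(1+\theta)/2$ if $|z_1|<1/4$, and with probability $(1-\theta)/2$ otherwise. Then $\E L^2=(1+\theta^2)^{2N}\le e^{2K^2}$.

Let $z\in S_+$. At least half of the volume of $B(z)$ lies in $S_+$, and $B(z)\subset\{|z_1|<1/4\}$. So, under $\widetilde\Pp$, both of the following have mean at least $cK\sqrt N$:
\begin{itemize}
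\item the number of points in $B(z)\cap S_+$ minus the number in $B(z)\setminus S_+$;
\item the number of blue points in $B(z)$ minus the number of red points.
\end{itemize}
The same holds on $S_-$ with the colors exchanged. The sets involved form a class of finite VC dimension. By Lemma~\ref{lem:VC}, with $\widetilde\Pp$-probability at least $1/2$ all these quantities are within $C\sqrt N$ of their means, where $C$ does not depend on $K$.

Take $K$ large. On this event, $S_+$ is blue and $S_-$ is red at time $1$, and every vertex of either slab has a strict majority of its neighbors in that slab. The slabs therefore keep their colors forever. Each contains at least $N/5$ points with high probability, and \eqref{eq:CS} completes part (i).

For part (ii), work in the setting of Section~\ref{sec:amp} and take $m=\lfloor K\sqrt N\rfloor$ blue seeds. By Lemma~\ref{lem:moment} and \eqref{eq:noise}, with probability at least $0.9$ we have $\sum_vh_s(v)^2\le C\alpha^2N$. Lemma~\ref{lem:effect} then shows that $\ty_{s+1}$ has at most $(C/K^2+o(1))N$ red vertices. For large $K$, \eqref{eq:shrink} removes them within $\lfloor1/\delta\rfloor+1$ further updates. So $\ty_T$ is all blue with probability at least $0.8$, where $T:=\lfloor3/\delta\rfloor$. The symmetric statement holds for red seeds.

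Let $S_\pm$ be the two strongholds. Opinions in $S_\pm$ at time $T$ depend only on the initial opinions in $S_\pm^{Tr}$, and these two neighborhoods are disjoint. Give the seeds in $S_+^{Tr}$ the color blue and those in $S_-^{Tr}$ the color red. With probability at least $0.6$, $S_+$ is then blue and $S_-$ is red at time $T$.

By compactness, $\mu_z(S_\pm)-1/2$ is bounded away from zero on $S_\pm$. By \eqref{eq:count} and the Chernoff bound, with high probability every vertex of a stronghold has a strict majority of its neighbors in it. So these colors persist. Lemma~\ref{lem:seed} and \eqref{eq:CS} show that the unseeded process does the same with probability at least $e^{-K^2}/4$.
\end{proof}

\section{Future Directions}

\paragraph{The Critical Radius.}
When $r$ is very small, fluctuations of the point cloud should pin the domain boundaries. It would be interesting to find the radius at which unanimity on the sphere begins to fail, and to let $r$ and $p$ tend to zero together.

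\paragraph{Curvature of Mixed Sign.}
Positive curvature excludes stable two-sided minimal hypersurfaces for the weight $e^{-2V}$. We do not know whether the absence of such hypersurfaces already suffices for unanimity at small fixed radius.

\paragraph{Flat Tori.}
The lower bound in Theorem~\ref{thm:polar}(i) deteriorates as $r\to0$. Our argument does not decide whether the probability of polarization stays bounded away from zero in this limit.

\appendix

\section{Deferred Proofs in Section~\ref{sec:onestep}}\label{app:onestep}

In normal coordinates, $\mu_z$ and the metric are uniformly comparable to their Euclidean counterparts on a ball. The Euclidean Poincar\'e inequality therefore gives, for Lipschitz $f$,
\begin{equation}\label{eq:poincare}
\mu_z\big(|f-\mu_z(f)|\big)\le C_Pr\,\mu_z(|\nabla f|).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:layer}}

Apply \eqref{eq:poincare} to $f=\min\{\max\{g,a\},b\}$. The left side is at least $(b-a)/4$, and $|\nabla f|\le\mathbf 1_{\{a<g<b\}}$ almost everywhere. \qed

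\subsection{Proof of Proposition~\ref{prop:median}}

For a unit vector $e$, put
\[
\kappa_e:=\frac{\Ric(e,e)+2\nabla^2V(e,e)}{2(k+1)},\qquad\kappa:=\min_e\kappa_e>0 .
\]

\begin{lemma}[Gradient estimate]\label{lem:grad}
For $r\le r_0$, $0<\tau<1/2$ and Lipschitz $f:M\to[0,1]$,
\[
|\nabla_z\,\mu_z(f)|\le(1-\kappa\tau r^2+Cr^3)\,\mu_z(|\nabla f|)+C(\tau^{3/2}r+r^2).
\]
\end{lemma}

\begin{proof}
The gradient on the left is given by integrals of $f$ over $B(z)$ and its boundary. By approximation, we may therefore assume that $f$ is smooth.

Let $z_\theta$ be the geodesic with $z_0=z$ and unit initial velocity $e$, and let $P_\theta$ be parallel transport along it. On $\Omega=\{x\in T_zM:|x|\le r\}$, define $\Phi_\theta(x)=\exp_{z_\theta}(P_\theta x)$. Then
\[
\mu_{z_\theta}(f)=\int_\Omega f(\Phi_\theta(x))\rho_\theta(x)\,dx,
\]
where the probability density $\rho_\theta$ is proportional to $e^{-V\circ\Phi_\theta}J_\theta$ and $J_\theta$ is the Jacobian of $\Phi_\theta$. Write $\Phi=\Phi_0$, $\rho=\rho_0$ and $F=f\circ\Phi$.

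The vector $Y(x)=\partial_\theta\Phi_\theta(x)|_{\theta=0}$ is the endpoint of a Jacobi field with initial value $e$ and zero initial derivative. Identify tangent spaces by parallel transport along radial geodesics. Then
\begin{equation}\label{eq:jacobi}
Y(x)=e-\tfrac12R(e,x)x+O(r^3),\qquad d\Phi_x=\mathrm{Id}+O(r^2),
\end{equation}
where $\langle R(e,x)x,e\rangle$ has the sign of the sectional curvature.

For every $\theta$, the function $J_\theta-1$ vanishes to second order at $x=0$, so $\partial_\theta J_\theta=O(r^2)$. Also $|\nabla\rho|=O(\rho)$, and hence $\int x\rho\,dx=O(r^2)$. With $\zeta:=(\nabla^2V)e$, these facts give $\partial_\theta\log\rho_\theta|_{\theta=0}=-\langle\zeta,x\rangle+O(r^2)$. Thus
\begin{equation}\label{eq:deriv}
\partial_e\mu_z(f)=\int_\Omega df(Y)\,\rho-\int_\Omega F\langle\zeta,x\rangle\rho+O(r^2).
\end{equation}
The length of $Y$ need not be less than $1$ everywhere. We correct it by three vector fields of size $O(r^2)$. Write $x=\lambda e+x'$ with $x'\perp e$, and put $V_{ee}=\langle\zeta,e\rangle$.

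\emph{The density term.} Let $Z_1=-\frac12(r^2-|x|^2)\zeta$. It vanishes on $\partial\Omega$, and $\dv Z_1=\langle\zeta,x\rangle$. Integration by parts gives
\[
-\int_\Omega F\langle\zeta,x\rangle\rho=\int_\Omega\langle\nabla F,Z_1\rangle\rho+O(r^2).
\]
Define a symmetric map $S$ on $e^\perp$ by $\langle Sx',x'\rangle=\frac12\langle R(e,x')x',e\rangle-\frac12V_{ee}|x'|^2$. Then
\[
\big\langle-\tfrac12R(e,x)x+Z_1,\,e\big\rangle=-\langle Sx',x'\rangle-\tfrac12V_{ee}(r^2-\lambda^2).
\]

\emph{Averaging over cross-sections.} Put $\nu=\tr S/(k+1)$ and
\[
Z_2=\big(\langle Sx',x'\rangle-\nu(r^2-\lambda^2)\big)e-\lambda(S-\nu\,\mathrm{Id})x' .
\]
We have $\dv Z_2=2\nu\lambda-\lambda(\tr S-(k-1)\nu)=0$. On $\partial\Omega$ we have $r^2-\lambda^2=|x'|^2$, which gives $\langle Z_2,x\rangle=0$. Hence $\int\langle\nabla F,Z_2\rangle\rho=O(r^2)$.

Since $2\tr S=\Ric(e,e)-(k-1)V_{ee}$, we have $\nu+V_{ee}/2=\kappa_e$. Therefore
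\begin{equation}\label{eq:slack}
\big\langle-\tfrac12R(e,x)x+Z_1+Z_2,\,e\big\rangle=-\kappa_e(r^2-\lambda^2).
\end{equation}

\emph{The poles.} The gain in \eqref{eq:slack} vanishes at $\lambda=\pm r$. Let $Z_3=-a(\lambda)e$, where $a(\lambda)=\kappa\max\{\tau r^2-(r^2-\lambda^2),0\}$. On each chord of $\Omega$ parallel to $e$, the function $a\rho$ has supremum and total variation $O(\tau r^{2-k})$. It vanishes on the whole chord unless $|x'|\le\sqrt\tau\,r$. Integrating by parts along the chords,
\[
\Big|\int_\Omega\langle\nabla F,Z_3\rangle\rho\Big|\le C\tau r^{2-k}(\sqrt\tau\,r)^{k-1}\le C\tau^{3/2}r,
\]
where the last step uses $k\ge2$.

Now put $W=Y+d\Phi(Z_1+Z_2+Z_3)$. By \eqref{eq:deriv} and the three estimates above,
\[
\partial_e\mu_z(f)=\int_\Omega df(W)\,\rho+O(\tau^{3/2}r+r^2).
\]
By \eqref{eq:jacobi}, $W=e+O(r^2)$, so $|W|=\langle W,e\rangle+O(r^4)$. Then \eqref{eq:slack} gives
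\[
|W|=1-\kappa_e(r^2-\lambda^2)-a(\lambda)+O(r^3)\le1-\kappa\tau r^2+O(r^3).
\]
Since $e$ was arbitrary, the lemma follows.
\end{proof}

We now prove the proposition. For small $\varepsilon>0$ and $a\in\mathbb R$, put
\[
f=\big(1+e^{-(g-a)/\varepsilon}\big)^{-1},\qquad\Psi(z,a)=\mu_z(f).
\]
The function $\Psi$ is $C^1$, and
\[
D:=-\partial_a\Psi=\mu_z\big(f(1-f)\big)/\varepsilon\ge\mu_z(|\nabla f|).
\]
Let $a_\varepsilon(z)$ be the unique solution of $\Psi(z,a)=1/2$, and evaluate $D$ there. If $\mu_z(|f-1/2|)\ge1/4$, then \eqref{eq:poincare} gives $D\ge1/(4C_Pr)$. Otherwise $\mu_z(f(1-f))\ge1/8$, and the same bound holds for small $\varepsilon$. Lemma~\ref{lem:grad} now yields
\[
|\nabla a_\varepsilon|=|\nabla_z\Psi|/D\le1-\kappa\tau r^2+C\tau^{3/2}r^2+Cr^3 .
\]
Fix $\tau$ small and then $r_0$ small, so that the right side is at most $1-\kappa\tau r^2/2$. As the median is unique, $a_\varepsilon(z)\to\med_z(g)$ when $\varepsilon\to0$. This proves the proposition with $c_*=\kappa\tau/2$. \qed

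\subsection{Proof of Lemma~\ref{lem:equi}}

Let $p=1$. By \eqref{eq:count}, a vertex $v$ has at most $N\mu(B(X_v))(\mu_{X_v}(A^\ell)+C\ell/r)$ neighbors in $A$. Its degree is at least $N\mu(B(X_v))(1-C\ell/r)$. This gives the first claim.

For the second, partition $M$ into finitely many sets of diameter at most $\omega/2$. With high probability, the number of neighbors of every vertex in each of these sets is within $o(Np)$ of its mean. Sum over the sets that meet $A$, and apply the estimates just given to $A^{\omega/2}$. \qed

\subsection{Proof of Lemma~\ref{lem:step}}

Let $A$ be the set of positions of the vertices outside $E$ that are blue in $y_t$. If $A=\emptyset$, every vertex outside $E'$ is red in $y_{t+1}$, and the claim holds. Otherwise put $g=\dist(\cdot,A)$. Every vertex outside $E$ that is red in $\ty_t$ lies in $\{g\ge\eta\}$.

Let $v\notin E'$ be blue in $y_{t+1}$. At least a fraction $1/2-\omega/r$ of its neighbors lie in $A$, so $\mu_{X_v}(g\le\omega)\ge1/2-2\omega/r$. Lemma~\ref{lem:layer} gives
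\[
\med_{X_v}(g)\le\omega+2\omega/c_0 .
\]
Likewise, if $w\notin E'$ is red in $\ty_{t+1}$, then $\mu_{X_w}(g\ge\eta-\omega)\ge1/2-2\omega/r$, and
\[
\med_{X_w}(g)\ge\eta-\omega-2\omega/c_0 .
\]
By Proposition~\ref{prop:median}, and for $c_1$ small,
\[
(1-c_*r^2)\dist(X_v,X_w)\ge\eta-(2+4/c_0)\omega\ge(1-c_*r^2/2)\eta .
\]
The claim follows. \qed

\subsection{Proof of Lemma~\ref{lem:seed}}

Given the set $\Sigma$ of seeds that have a target color, the density is $2^{|\Sigma|}$ times the indicator that these vertices have their target colors. If $\Sigma'$ is an independent copy of $\Sigma$, the second moment is therefore
\[
\E\,2^{|\Sigma\cap\Sigma'|}\le(1+m/N)^m\le e^{m^2/N}.
\]
For $m\le\sqrt N$, it follows that the laws of $y_0$ and $\ty_0$ are within $m/\sqrt N$ in total variation. Since $y_T\le\ty_T$, the probability that $\ty_T$ is all blue while $y_T$ is not is at most $m/\sqrt N$. This gives \eqref{eq:reduce}. \qed

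\section{Deferred Proofs in Section~\ref{sec:amp}}\label{app:amp}

\subsection{Proof of Lemma~\ref{lem:graph}}

Part (i) follows from the Chernoff bound and Lemma~\ref{lem:LR}.

For (ii), let $|D|=a$ and $|D'|=b$. If the inequality fails, there are at least $i=j_0(a+b)/2$ edges between $D$ and $D'$. This has probability at most $(epab/i)^i\le N^{-\delta i/3}$. There are at most $N^{a+b}$ choices for the sets, so a large $j_0$ suffices.

For (iii), fix $P$ and a set $D$ of $\lceil Nd^{-2/3}\rceil$ vertices in the same cell. There are at least $|D|(|P|-1)/2$ distinct pairs with one end in each set, and all of them are within distance $r$. The probability that fewer than $p|D||P|/8$ of them are edges is at most $\exp(-cd^{1/3}|P|)$. This beats the $N^{2|P|}$ choices of sets of the given sizes. \qed

\subsection{Resampling with Fixed Opinions}

Suppose that $G$ is obtained from a graph $\Gamma$ by keeping each edge independently with the same probability. Fix $t$ and a set $A$ of vertices. Call $u\notin A$ \emph{shielded} if
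\[
\Big|h_j(u)-\sum_{w\in A,\,w\sim u}y_j(w)\Big|>\deg_\Gamma(u,A)\qquad\text{for all }j<t .
\]
This holds whenever $|h_j(u)|>2\deg_\Gamma(u,A)$ for all $j<t$. We may also declare one fixed vertex to be unshielded.

Let $\mathcal F_A$ be generated by the following data:
\begin{itemize}
\item the graph $\Gamma$ and the configurations $y_0,\dots,y_t$;
\item the status of all pairs, except those joining $A$ to a shielded vertex;
\item for each $v\in A$ and $\sigma\in\{\pm1\}^t$, the number of shielded neighbors of $v$ with $(y_0,\dots,y_{t-1})=\sigma$.
\end{itemize}
The shielded set is determined by $\Gamma$, the configurations, and the edges disjoint from $A$.

\begin{lemma}\label{lem:resample}
Given $\mathcal F_A$, the votes $h_t(v)$, $v\in A$, are independent. Each equals a measurable half-integer plus twice a sum of independent hypergeometric variables, one for each $\sigma$. The variable for $\sigma$ counts the vertices with $y_t=+1$ in a uniform sample, of the revealed size, from the shielded $\Gamma$-neighbors of $v$ with history $\sigma$.
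\end{lemma}

\begin{proof}
Take any subgraph of $\Gamma$ with the revealed edges and counts. We check by induction on $j<t$ that it produces the revealed $y_{j+1}$. For $v\in A$, the counts determine $h_j(v)$. For a shielded vertex, the sign of $h_j$ does not depend on its edges to $A$. For any other vertex, all incident edges are revealed.

So these subgraphs are exactly the ones consistent with the data. They have the same number of edges, and are therefore equally likely.
\end{proof}

By Lemma~\ref{lem:LLT}, if the conditional variance of $h_t(v)$ is $\Theta(d)$, then each value has conditional probability $O(d^{-1/2})$. Moreover, each value of the relevant lattice of spacing $2$ within $O(\sqrt d)$ of the conditional mean has conditional probability $\Theta(d^{-1/2})$.

\subsection{Proof of Lemma~\ref{lem:window}}

Split $[N]$ into $J=\lceil d^{1/2+\delta/4}\rceil$ fixed parts of nearly equal size. Assumption~\ref{ass:deg} gives $J\log^2N=o(N/\sqrt d)$. Apply Lemma~\ref{lem:resample} to each part $A$, with $\Gamma=G^+$. It is very likely that $\deg_{G^+}(u,A)\le\sqrt d/3$ for all $u$ and $A$. Then every firm vertex outside $A$ is shielded.

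Call $v\in A$ \emph{regular} if the conditional variance of $h_t(v)$ lies in $[c'd,C'd]$. We claim that, if the process is rich, all but $O(N/d)$ vertices are regular. The upper bound follows from the degree bound.

For the lower bound, fix a cell and a history $\sigma\in\{\pm1\}^t$. Let $F_\pm$ be the firm vertices of the cell with history $(\sigma,\pm1)$. By Lemma~\ref{lem:graph}(i), for all but $O(N/d)$ vertices of the cell, the degrees into $F_\pm$ in $G$ and $G^+$ are within ten percent of $p|F_\pm|$ and $2p|F_\pm|$, respectively. For such a vertex, the hypergeometric variable for $\sigma$ has $\Theta(d)$ items of each color, $\Theta(d)$ sampled items and $\Theta(d)$ unsampled items. Its variance is thus $\Theta(d)$, which proves the claim.

Call $v$ \emph{close} if the conditional mean of $h_t(v)$ is within $K'\sqrt d$ of $I$. Choose $K'$ so that, by Chebyshev's inequality, a regular vertex that is not close has $h_t(v)$ within $K\sqrt d$ of $I$ with conditional probability at most $\beta/8$. By the Chernoff bound in each part, it is very likely that at most $\beta N/4+O(J\log^2N)$ such vertices do so. Under the hypothesis of the lemma, at least $\beta N/2$ vertices of $U$ are then regular and close.

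For $v\in A$, being regular, being close and belonging to $U$ are $\mathcal F_A$-measurable. Since votes are half-integers, $I$ contains exactly $b$ points of the relevant lattice. So each of these vertices has $h_t(v)\in I$ with conditional probability at least $cb/\sqrt d$. A second Chernoff bound in each part shows that at least $c\beta Nb/(4\sqrt d)-O(J\log^2N)$ of them do. \qed

\subsection{Proof of Lemma~\ref{lem:rich}}

Richness at time $0$ follows from the Chernoff bound. Suppose that the process is rich at time $t$ and that $\|f_t\|\le2\sqrt d$. By \eqref{eq:noise}, all but $\gamma_tN/2$ vertices have $|h_t|\le K\sqrt d$, for a suitable constant $K$.

Let $U$ be the set of firm vertices in a given cell with a given history up to time $t$. Lemma~\ref{lem:window} with the intervals $\pm(\lceil\sqrt d\rceil,3\lceil\sqrt d\rceil)$ gives richness at time $t+1$. With $I=(-2,0)$, it gives the second claim. \qed

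\subsection{Proof of Lemma~\ref{lem:ties}}

We use induction on $t$. Put $n=\lceil\log^2N\rceil$. Let $\mathcal H$ be the event that the process is rich at time $t$, all degrees are $\Theta(d)$, and every vertex has only $o(d)$ neighbors with $|h_j|\le2n$ for some $j<t$. By Lemma~\ref{lem:rich} and the induction hypothesis, it is very likely that balance before $t$ implies $\mathcal H$.

Fix $u$ and a set $A\subset S\setminus\{u\}$ of size $n$. Apply Lemma~\ref{lem:resample} with $\Gamma$ the graph of all pairs within distance $r$, and declare $u$ unshielded.

On $\mathcal H$, each $v\in A$ has $\Theta(d)$ shielded neighbors, so $\Theta(d)$ of them share some history $\sigma$. By richness, $v$ has $\Theta(N)$ shielded $\Gamma$-neighbors with each of the histories $(\sigma,\pm1)$. As $d=o(N)$, the conditional variance of $h_t(v)$ is at least $cd$. This last condition is $\mathcal F_A$-measurable, as are the edges between $u$ and $A$. Hence
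\[
\Pp\big(\mathcal H,\text{ and }v\sim u,\ |h_t(v)|\le L\text{ for all }v\in A\big)\le(CpL/\sqrt d)^n .
\]
Let $Z$ count the neighbors $v\in S$ of $u$ with $|h_t(v)|\le L$, and put $\Lambda=CL\sqrt d\,|S|/N$. Summing over $A$ gives $\E\big[\binom Zn\mathbf 1_{\mathcal H}\big]\le\Lambda^n/n!$. Therefore $\Pp(\mathcal H,\,Z\ge e\Lambda+n)\le e^{-n}$, and a union bound over $u$ finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:flip}}

By \eqref{eq:s}, every set of size $O(d^{j/2})$ with $j<s$ satisfies $p|D|=O(\sqrt{d/N})\le N^{-\delta/3}$. So Lemma~\ref{lem:graph}(ii) applies to all such sets.

For (i), suppose inductively that $D=D_j^u$ has size $O(d^{j/2})$, where $j<t$. A vertex $v\in D^u_{j+1}\setminus D$ satisfies $|h_j(v)|\le2\deg(v,D)$. By Lemma~\ref{lem:graph}(ii), at most $|D|$ vertices have $\deg(v,D)\ge2j_0$. The remaining vertices $v$ are neighbors of $D$ with $|h_j(v)|\le4j_0$. Lemma~\ref{lem:ties} gives
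\[
|D^u_{j+1}\cap S|\le2|D|+C|D|\big(\sqrt d\,|S|/N+\log^2N\big).
\]
The same bound with $[N]$ in place of $S$ continues the induction, and (i) follows.

For (ii), fix a cell $Q$. For $0\le t<s$, let $P_t$ be the set of its vertices with $h_t\in(-2,0)$, and let $P_{-1}$ be the set of its initially red vertices. By Lemma~\ref{lem:rich}, $|P_t|\ge cN/\sqrt d$ and $|P_{-1}|\ge cN$.

We trim these sets backward in time. Put $P'_{s-1}=P_{s-1}$, and let $P'_t$ consist of the vertices of $P_t$ with at least $p|P'_{t+1}|/8$ neighbors in $P'_{t+1}$. By Lemma~\ref{lem:graph}(iii), each set loses at most $Nd^{-2/3}$ vertices. Thus $|P'_{-1}|\ge cN$, and for $t<s-1$ each vertex of $P'_t$ has at least $c\sqrt d$ neighbors in $P'_{t+1}$.

Turn a vertex $u\in P'_{-1}$ blue. By monotonicity no vote decreases, so every vertex of $P_t$ with a neighbor in $D_t^u$ belongs to $D^u_{t+1}$. Suppose that $D\subset D^u_t\cap P'_{t-1}$ has size $\Theta(d^{t/2})$, and let $D'$ be the set of its neighbors in $P'_t$. Lemma~\ref{lem:graph}(ii) gives $c\sqrt d\,|D|\le j_0(|D|+|D'|)$. Hence $|D^u_{t+1}\cap P'_t|\ge|D'|\ge cd^{(t+1)/2}$. Induction from $D=\{u\}$ proves (ii). \qed

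\subsection{Proof of Lemma~\ref{lem:moment}}

For $t=0$ this is Khintchine's inequality. Let $t\ge1$ and $F=\chi_t\sum_{v\in S}y_t(v)$. Given $G$, the function $F$ is odd in $y_0$, so it has mean zero.

Consider two initial configurations that differ only at $u$, and suppose that both satisfy the conclusion of Lemma~\ref{lem:flip}(i) for $S$ and for $[N]$. If $\chi_t$ vanishes for both, then $F$ does not change. Otherwise one of them is balanced before $t$. The sum over $S$ then changes by at most $Cd^{t/2}(|S|/N+d^{-1/3})$. For $j<t$, the norm $\|f_j\|$ changes by at most $2p|D^u_j|\le Cpd^{j/2}$. So $\chi_t$ changes by at most $Cd^{t/2}/N$, and altogether
\[
|\partial_uF|\le Cd^{t/2}\big(|S|/N+d^{-1/3}\big),
\]
where $\partial_uF$ is the change in $F$.

This holds for all $u$ except with probability $O(N^{1-3q})$, and $|\partial_uF|\le2N$ always. Lemma~\ref{lem:BBLM}, applied conditionally on $G$, gives the moment bound, since $\sqrt N\,d^{t/2}=Na_t$.

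Taking for $S$ the vertices in a ball, we get $\E[\chi_t^2\|f_t\|^2]\le C(da_t)^2=Cd\,a_{t+1}^2$. This is $o(d)$ for $t<s$. By induction on $t$, we conclude that $\chi_s=1$ with high probability. \qed

\subsection{Proof of Lemma~\ref{lem:effect}}

Add the seeds one at a time. Call an initial configuration \emph{good} if it satisfies the conclusion of Lemma~\ref{lem:flip}(ii). By Lemmas~\ref{lem:flip} and~\ref{lem:moment}, a uniform configuration is good with high probability. By Lemma~\ref{lem:seed} and \eqref{eq:CS}, so is the configuration after $i$ seeds, uniformly in $i\le m$. By Markov's inequality, with high probability at least half of these configurations are good.

Fix a cell $Q$. If the current configuration is good, then with conditional probability at least $c$ the next seed turns at least $cd^{s/2}$ further vertices of $Q$ blue at time $s$. By Azuma's inequality, with high probability this happens at least $cm/4$ times. By monotonicity these gains add up. So $Q$ contains a set $D$ of size $\lfloor c'\lambda Na_s\rfloor$ that is red in $y_s$ and blue in $\ty_s$, where $c'$ does not depend on $\lambda$.

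By Lemma~\ref{lem:graph}(i), the number of vertices of $Q$ with fewer than $p|D|/2$ neighbors in $D$ is at most $Cd|D|/(p|D|)^2=o(N)$. Each neighbor in $D$ raises the vote by $2$, and $p|D|\sim c'\lambda\alpha$. \qed

\section{Deferred Proofs in Section~\ref{sec:sparse}}\label{app:create}

\begin{proof}[Proof of Lemma~\ref{lem:create}]
Write $f=f_s$ and $b=\lfloor c_2\varepsilon\alpha\rfloor$. By \eqref{eq:s}, $b\ge c\varepsilon\sqrt d$. With high probability $\chi_s=1$, and the process is rich at time $s$.

\emph{Step 1: continuity of the mean vote.} For a small constant $\rho$, partition $M$ into the Voronoi regions of a maximal $\rho/2$-separated set $\{z_i\}$. We call them \emph{tiles}. There are $O(\rho^{-k})$ tiles, each of diameter at most $\rho$.

If $\dist(z,z')\le2\rho$, then $B(z)\triangle B(z')$ contains at most $C\rho N$ vertices. Lemma~\ref{lem:moment} gives, for large $N$,
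\[
\Pp\big(\chi_s=1,\ |f(z)-f(z')|>b/10\big)\le(C\sqrt\rho/\varepsilon)^q .
\]
Since $q/2>k$, we can fix $\rho$ so small that the following hold with probability at least $1-\varepsilon-o(1)$, by a union bound and Markov's inequality.
\begin{itemize}
\item If the closures of tiles $i$ and $j$ meet, then $|f(z_i)-f(z_j)|\le b/10$.
\item In each tile $i$, at least $90\%$ of the vertices satisfy $|f(X_v)-f(z_i)|\le b/10$.
\end{itemize}
We also take $\rho$ so small that, for every $z$, the concentric ball of radius $r-\rho$ carries at least $99\%$ of $\mu_z$.

Call a vertex $v$ of tile $i$ \emph{typical} if
\[
|h_s(v)-f(z_i)|\le K\sqrt d+b/10\qquad\text{and}\qquad\widetilde h_s(v)\ge h_s(v)+2b .
\]
By \eqref{eq:noise} and Lemma~\ref{lem:effect}, for a large constant $K=K(\rho)$ at least $85\%$ of the vertices in each tile are typical.

\emph{Step 2: a gap at time $s+1$.} Put $\phi(z)=N^{-1}\sum_{w:X_w\in B(z)}y_{s+1}(w)$, and define $\widetilde\phi$ likewise from $\ty_{s+1}$. We claim that there is a constant $\gamma>0$ such that
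\begin{equation}\label{eq:gap}
\phi(z)\le-\gamma\quad\text{or}\quad\widetilde\phi(z)\ge\gamma\qquad\text{for every }z\in M .
\end{equation}
Suppose that both alternatives fail at $z$, with $\gamma$ small. Then at least $40\%$ of the vertices in $B(z)$ are blue in $y_{s+1}$, and at least $40\%$ are red in $\ty_{s+1}$.

Consider the tiles that meet the ball of radius $r-\rho$ around $z$. They lie in $B(z)$ and form a connected family. One of them, say $i$, contains a typical vertex with $h_s>0$, so $f(z_i)+b\ge-K\sqrt d$. One of them, say $j$, contains a typical vertex with $\widetilde h_s<0$, so $f(z_j)+b\le K\sqrt d$. Along a chain of adjacent tiles from $i$ to $j$, we find a tile $l$ with $|f(z_l)+b|\le K\sqrt d+b/10$. Its typical vertices satisfy
\[
|h_s(v)+b|\le2K\sqrt d+b/5 .
\]
If $b\ge4K\sqrt d$, all of them have $h_s\in(-2b,0)$. Otherwise $c\varepsilon\sqrt d\le b<4K\sqrt d$. We then use Lemma~\ref{lem:window} with $I=(-2b,0)$ and $U$ the vertices of the tile; there are only finitely many tiles to consider. In both cases, at least $c''N$ vertices of tile $l$ have $h_s\in(-2b,0)$, for a constant $c''>0$.

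All but $o(N)$ of these vertices are red in $y_{s+1}$ and blue in $\ty_{s+1}$. By monotonicity, $\widetilde\phi(z)-\phi(z)\ge c''$. This is a contradiction if $\gamma<c''/2$, which proves \eqref{eq:gap}.

\emph{Step 3: separation at time $s+2$.} Let $E$ be the set of vertices with
\[
|h_{s+1}(v)/d-\phi(X_v)|>\gamma/4\qquad\text{or}\qquad|\widetilde h_{s+1}(v)/d-\widetilde\phi(X_v)|>\gamma/4 .
\]
By \eqref{eq:noise}, $|E|=O(N/d)$. By \eqref{eq:count}, there is a constant $\eta>0$ such that $\widetilde\phi$ changes by at most $\gamma/2$ over any distance up to $\eta$.

Let $v\notin E$ be blue in $y_{s+2}$. Then $\phi(X_v)>-\gamma$, so \eqref{eq:gap} gives $\widetilde\phi(X_v)\ge\gamma$. Every $w\notin E$ within distance $\eta$ of $v$ has $\widetilde\phi(X_w)\ge\gamma/2$, and is therefore blue in $\ty_{s+2}$.
\end{proof}

\section{Technical Lemmas}

\begin{lemma}[Transport distance, {\cite[Theorem 2]{GGHS}}]\label{lem:transport}
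With probability $1-O(N^{-2})$, there is a map that sends $\mu$ to the empirical measure of $X_1,\dots,X_N$ and moves no point farther than $C(\log N)^{p_k}N^{-1/k}$. Here $p_2=3/4$, and $p_k=1/k$ for $k\ge3$.
\end{lemma}

\begin{lemma}[Spectral bound, {\cite[Theorem 5.2]{LR}}]\label{lem:LR}
Let $\mathbf A$ be the adjacency matrix of a graph on $[N]$ with independent edges, each of probability at most $d/N$, where $d\ge\log N$. For each $a>0$ there is $C$ such that $\|\mathbf A-\E\mathbf A\|\le C\sqrt d$ with probability at least $1-N^{-a}$.
\end{lemma}

\begin{lemma}[Local limit theorem, see \cite{Pit}]\label{lem:LLT}
A hypergeometric variable has the law of a sum of independent Bernoulli variables. If $Z$ is such a sum, with variance $\sigma^2>0$, and $\varphi$ is the standard normal density, then
\[
\sup_{j\in\mathbb Z}\Big|\Pp(Z=j)-\frac1\sigma\,\varphi\Big(\frac{j-\E Z}\sigma\Big)\Big|\le\frac C{\sigma^2}.
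\]
\end{lemma}

\begin{lemma}[Moment inequality, {\cite[Theorem 2]{BBLM}}]\label{lem:BBLM}
Let $F$ be a function of independent uniform signs, and let $\partial_uF$ be its change when sign $u$ is reversed. For $q\ge2$,
\[
\|F-\E F\|_{L^q}\le C\sqrt q\,\Big\|\Big(\sum_u(\partial_uF)^2\Big)^{1/2}\Big\|_{L^q}.
\]
\end{lemma}

\begin{lemma}[Uniform law of large numbers, {\cite[Section 8.3]{Ver}}]\label{lem:VC}
Take $N$ independent samples from any law, and a class of sets of VC dimension $D$. The largest deviation, over the class, of the number of samples in a set from its mean has expectation at most $C\sqrt{DN}$.
\end{lemma}

\end{document}
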